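\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}_d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{\bf A short proof of Fisher consistency of FOBI and JADE for multivariate functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Virta, Li, Nordhausen and Oja that fourth order blind identification and joint approximate diagonalization of eigenmatrices are Fisher consistent for vector-valued random functions. The cumulant operators are made to act on scalar random variables instead of functions. There they commute with conditional expectation given any one latent function, and the consistency of both methods follows at once. The proof consists of one moment computation and the orthogonality of eigenvectors with different eigenvalues. The assumptions and the conclusion are those of the original theorem.
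\end{abstract}

\section{Introduction}

\subsection{Independent components and independent subspaces}

The aim of independent component analysis is to recover independent latent variables from an unknown invertible linear mixture of them. Two classical solutions are fourth order blind identification (FOBI) \citep{cardoso1989} and joint approximate diagonalization of eigenmatrices (JADE) \citep{cardoso1993}. After standardizing the observed vector, the former diagonalizes one matrix of fourth cumulants and the latter a family of them; see \citet{miettinen2015} for their statistical theory.

In independent subspace analysis \citep{cardoso1998} the latent variables are themselves vectors. \citet{theis2006} extended JADE to this case using the block diagonal form of the latent cumulant matrices, and \citet{garrote2024} studied identifiability from block diagonal cumulant tensors. For methods of the FOBI type, scatter matrices of independent subvectors were considered by \citet{tyler2009} and \citet{nordhausen2010}, and \citet{nordhausen2015} showed that all symmetrized scatter matrices are then block diagonal.

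\subsection{Fisher consistency for functional data}

\citet{li2015} extended FOBI to a single random function, and \citet{virta2020} extended both methods to vectors of random functions. The main result of the latter paper, its Theorem 4.3, states that each estimated component depends on exactly one latent function. Our references to that paper are to its arXiv version.

The original proof rests on seven auxiliary results, Lemmas 3.1 and 4.1--4.4 and Theorems 4.1 and 4.2, and follows the plan customary in the vector case. The latent function is standardized, and its components are shown to remain independent. The mixing is reduced to a unitary operator, through which the cumulant operators are carried to the latent coordinates. Their blocks are computed there. Finally, the eigenvectors are located in the blocks and carried back, once for each method.

Our proof avoids the passage to latent coordinates. The observed and the latent function have \emph{the same} linear functionals, so on the space of these random variables there is no mixing to undo. The part of such a variable due to one latent function is simply its conditional expectation. We show that conditioning commutes with the cumulant operators, and hence maps each estimated score to a multiple of itself.

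The ingredients are classical. The moment computation is the fourth-order case of the vanishing of mixed cumulants of independent variables \citep[Section 2.3]{brillinger1975}, and we include its proof. Our one lemma is a coordinate-free counterpart of the block diagonality used by \citet{theis2006} and \citet{virta2020}, the two works closest to this one. Describing components by projections instead of a mixing matrix goes back to \citet{cardoso1998}, and detecting blocks by commuting operators is standard, see \citet{maehara2011}. Our contribution is the shortening obtained by working with the scalar variables directly.

Section \ref{sec:framework} introduces the model and the space of scores. Section \ref{sec:ica} states the lemma and the theorem and checks that the formulation agrees with the original one. Section \ref{sec:discussion} contains some concluding comments, and the two proofs are in the Appendix. No result from the works cited above is used in them.

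\section{Theoretical framework}\label{sec:framework}

\subsection{The independent component model}

Let $\cH = \cH_1 \oplus \cdots \oplus \cH_p$ be a direct sum of real separable Hilbert spaces, and write $f \otimes g$ for the operator $h \mapsto \ip{g}{h} f$. Let $X$ be a random element of $\cH$ with $E(X) = 0$ and $E\|X\|^4 < \infty$. Denote by $\phi_1, \ldots, \phi_d$ orthonormal eigenvectors of $\Sigma(X) = E(X \otimes X)$ belonging to its $d$ largest eigenvalues, which are taken to be positive. Their span is $\cM$, and $X^{(d)}$ is the orthogonal projection of $X$ on $\cM$. The model in Theorem 4.3 of \citet{virta2020} is
\begin{equation}\label{eq:model}
\Gamma_0 X^{(d)} = Z = (Z_1, \ldots, Z_p),
\end{equation}
where $\Gamma_0$ is an invertible linear operator on $\cM$ and the latent functions $Z_1, \ldots, Z_p$ are mutually independent. (Our $Z$ is their $Z^{(d)}$.) Both methods start from the standardized function $\tilde X = \Sigma(X^{(d)})^{-1/2} X^{(d)}$, where the inverse is taken in $\cM$. Its covariance operator is the identity $I$ of $\cM$.

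\subsection{The space $\cS$ of scores}

By a \emph{score} we mean a random variable $\ip{f}{\tilde X}$ with $f \in \cM$, almost surely equal variables being identified. The scores have zero means and finite fourth moments, and they form a space $\cS$ with the inner product $E(uv)$. As $\tilde X$ is standardized, $f \mapsto \ip{f}{\tilde X}$ is an isometry of $\cM$ onto $\cS$. Through it we regard every operator on $\cM$ also as an operator on $\cS$.

By \eqref{eq:model}, $\tilde X$ and $Z$ are linear functions of each other, and so
\begin{equation}\label{eq:scores}
\cS = \{ \ip{h}{Z} : h \in \cH \} = \Bigl\{ \sum_{m=1}^p \ip{h_m}{Z_m} : h_m \in \cH_m \Bigr\}.
\end{equation}
The $Z_m$ are independent with zero means. Hence for $u = \ip{h}{Z}$ we have
\begin{equation}\label{eq:conditioning}
E_m u := E(u \mid Z_m) = \ip{h_m}{Z_m}, \qquad u = \sum_{m=1}^p E_m u .
\end{equation}
By \eqref{eq:scores}, $E_m u$ is again a score. Thus $E_m$ is a linear operator on $\cS$.

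\section{Independent component analysis in $\cS$}\label{sec:ica}

\subsection{The fourth cross-cumulant operators}

The joint cumulant of four scores is the symmetric multilinear form
\[
\kappa(u,v,x,y) = E(uvxy) - E(uv)E(xy) - E(ux)E(vy) - E(uy)E(vx).
\]
Put $x_i = \ip{\phi_i}{\tilde X}$. Written for scores, the definitions of the cross-cumulant operators $C^{ij} = C^{ij}(\tilde X)$, $i,j = 1, \ldots, d$, and of the FOBI-operator $C = C(\tilde X)$ in \citet{virta2020} read
\begin{equation}\label{eq:operators}
E(u \cdot C^{ij} v) = \kappa(u,v,x_i,x_j) \quad \mbox{for all } u,v \in \cS, \qquad C = \sum_{i=1}^d C^{ii}.
\end{equation}
These operators are self-adjoint because $\kappa$ is symmetric. We need just one more fact about them.

\begin{lemma}\label{lem:commute}
Under the model \eqref{eq:model}, each $E_m$ commutes with each $C^{ij}$, and hence with $C$.
\end{lemma}

\subsection{Finding the latent functions}

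Each method selects an orthonormal basis $\{\psi_k\}_{k=1}^d$ of $\cM$.

\begin{definition}
A FOBI-basis is an orthonormal eigenbasis of $C$. A JADE-basis is an orthonormal basis maximizing $w = \sum_{i,j} \sum_k \ip{\psi_k}{C^{ij}\psi_k}^2$.
\end{definition}

The first of the following assumptions is for FOBI and the other two are for JADE.

\begin{assumption}\label{assu:fobi}
The operator $C$ has $d$ different eigenvalues.
\end{assumption}

\begin{assumption}\label{assu:shared}
Some orthonormal basis of $\cM$ diagonalizes every $C^{ij}$.
\end{assumption}

In terms of the Hilbert--Schmidt norm, which does not depend on the basis,
\[
w = \sum_{i,j} \|C^{ij}\|_{HS}^2 - \sum_{i,j} \sum_{k \ne l} \ip{\psi_k}{C^{ij}\psi_l}^2 .
\]
Under Assumption \ref{assu:shared} the subtracted sum vanishes for some basis, and so for every maximizer. A JADE-basis then consists of common eigenvectors of the $C^{ij}$, to whose eigenvalues the last assumption refers.

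\begin{assumption}\label{assu:jade}
Whenever $k \ne l$, the members $\psi_k$ and $\psi_l$ of the JADE-basis belong to different eigenvalues of at least one $C^{ij}$.
\end{assumption}

We can now state the Fisher consistency of the two methods.

\begin{theorem}[Virta, Li, Nordhausen and Oja]\label{theo:main}
Let $X$ satisfy $E\|X\|^4 < \infty$ and the model \eqref{eq:model}. Let $\{\psi_k\}_{k=1}^d$ be either a FOBI-basis, with Assumption \ref{assu:fobi} in force, or a JADE-basis, with Assumptions \ref{assu:shared} and \ref{assu:jade} in force. Then each of the estimators
\[
\hat Z_k = (\psi_k \otimes \psi_k) \tilde X, \qquad k = 1, \ldots, d,
\]
is a function of exactly one latent function $Z_{m(k)}$. More precisely, $\hat Z_k = \ip{a_k}{Z_{m(k)}} \psi_k$ almost surely, for some $a_k \in \cH_{m(k)}$.
\end{theorem}

Grouping the scores $u_k = \ip{\psi_k}{\tilde X}$ by the value of $m(k)$ therefore gives mutually independent subvectors. Moreover, no information on any $Z_m$ is lost. A linear functional of $Z_m$ is a score uncorrelated with the other groups, and so it is a linear combination of the $u_k$ with $m(k) = m$.

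\subsection{Agreement with the original formulation}

This subsection only translates notation, and the proofs do not depend on it. \citet{virta2020} phrase their Assumptions 4.2--4.4 in terms of $\tilde Z = \Sigma(Z)^{-1/2} Z$ and the operator $U_0$ on $\cM$ for which $\tilde X = U_0 \tilde Z$. Taking covariances gives $U_0 U_0^* = I$. Their condition for FOBI is imposed on $C(\tilde Z)$. Summing over $i$ in \eqref{eq:operators} gives
\[
C(\tilde X) = E\{ \|\tilde X\|^2 (\tilde X \otimes \tilde X) \} - (d+2) I,
\]
and likewise for $\tilde Z$, so that $C(\tilde Z) = U_0^* C U_0$. Their conditions for JADE are imposed on $D^{ij} = U_0^* C^{ij} U_0$. Unitary conjugation preserves eigenvalues and carries eigenbases to eigenbases, so these conditions are precisely Assumptions \ref{assu:fobi}--\ref{assu:jade}.\footnote{In their Assumption 4.3 the indices run to $p$, which we read as $d$. Nothing depends on this, since our proof uses only the eigenvalue equations asserted in Assumption \ref{assu:jade}.}

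\begin{remark}
The original paper also expresses $D^{ij}$ and the conclusion componentwise, and these forms agree with ours too. By independence, $\Sigma(Z)$ is block diagonal on $\cH$. So is $\Sigma(Z)^{-1/2}$, extended by zero, as it is a polynomial in this finite-rank operator. Thus $\tilde Z_m$ is a linear function of $Z_m$, and its covariance operator $P_m$ is the projection on the space of $m$th components of elements of $\cM$. Applying \eqref{eq:key} in three arguments gives $\kappa(u,v,x,y) = \sum_m \kappa(E_m u, E_m v, E_m x, E_m y)$. With $\xi_i = U_0^* \phi_i$, this says that $D^{ij}$ is block diagonal with the blocks
\[
E\{ \ip{\xi_{im}}{\tilde Z_m} \ip{\xi_{jm}}{\tilde Z_m} (\tilde Z_m \otimes \tilde Z_m) \} - \ip{\xi_{im}}{\xi_{jm}} P_m - \xi_{im} \otimes \xi_{jm} - \xi_{jm} \otimes \xi_{im},
\]
which is their formula. Similarly, if $h = U_0^* \psi_k$, then $\|h_m\|^2$ is the variance of $E_m u_k$. Theorem \ref{theo:main} thus says that $h$ has exactly one non-zero component, that is, $h$ is canonical in their terminology.
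\end{remark}

\section{Discussion}\label{sec:discussion}

We end with three comments. First, the saving comes from \eqref{eq:scores}. The operator $E_m$ is defined without reference to the mixing or to the scaling of $Z_m$. The proof therefore needs no standardization of $Z$, no equivariance of the cumulant operators and no formulas for their blocks. It also makes no distinction between FOBI and JADE.

Second, the argument treats one basis vector at a time, and so gives a little more than the theorem. An eigenvector belonging to a simple eigenvalue of $C$ yields a function of a single $Z_m$ even if the other eigenvalues have ties. The same holds with any linear combination of the $C^{ij}$ in place of $C$.

Third, like the original theorem, ours does not describe the JADE-basis when the $C^{ij}$ can be diagonalized only approximately. That question is related to the separation principle of independent subspace analysis, for which see \citet{theis2006} and \citet{szabo2012}.

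\appendix

\section{Proofs of results}

\begin{proof}[Proof of Lemma \ref{lem:commute}]
Fix $m$ and split every score as $u = u' + u''$, where $u' = E_m u$. By \eqref{eq:conditioning}, the singly primed variables are functions of $Z_m$ and the doubly primed ones are functions of the other latent functions. The two families are thus independent, and all their members have zero means. In particular $E(u'v'') = 0$, so that $E(u'v) = E(u'v') = E(uv')$ and $E_m$ is self-adjoint.

Substitute $x = x' + x''$ and $y = y' + y''$ in $E(u'v''xy)$. The term with $x'y'$ has the factor $E(v'') = 0$ and the term with $x''y''$ has the factor $E(u') = 0$. This leaves
\begin{align*}
E(u'v''xy) &= E(u'x')E(v''y'') + E(u'y')E(v''x'') \\
&= E(u'x)E(v''y) + E(u'y)E(v''x),
\end{align*}
which says that $\kappa(u',v'',x,y) = 0$. The same holds with $u$ and $v$ interchanged, and hence
\begin{equation}\label{eq:key}
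\kappa(u',v,x,y) = \kappa(u',v',x,y) = \kappa(u,v',x,y).
\end{equation}
Taking $x = x_i$ and $y = x_j$ gives $E(E_m u \cdot C^{ij} v) = E(u \cdot C^{ij} E_m v)$ for all $u,v \in \cS$. Since $E_m$ is self-adjoint, $E_m C^{ij} = C^{ij} E_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The scores $u_l = \ip{\psi_l}{\tilde X}$, $l = 1, \ldots, d$, form an orthonormal basis of $\cS$. Fix $k$. Since $\sum_m E_m u_k = u_k \ne 0$, we can choose $m$ with $E_m u_k \ne 0$.

Let $l \ne k$. Assumption \ref{assu:fobi} or \ref{assu:jade} provides an operator $S$, either $C$ or some $C^{ij}$, such that $S u_k = \alpha u_k$ and $S u_l = \beta u_l$ with $\alpha \ne \beta$. By Lemma \ref{lem:commute},
\[
S (E_m u_k) = E_m (S u_k) = \alpha E_m u_k .
\]
As $S$ is self-adjoint, $E_m u_k$ is orthogonal to $u_l$. This holds for all $l \ne k$, so $E_m u_k$ is a non-zero multiple of $u_k$.

By \eqref{eq:conditioning} we thus have $u_k = \ip{a_k}{Z_m}$ for some $a_k \in \cH_m$, and $\hat Z_k = u_k \psi_k$ has the claimed form. If it were also a function of another latent function, then $u_k$ would be independent of itself, although its variance is one.
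\end{proof}

\end{document}
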